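\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lpval}{\mathrm{val}^{\mathrm{LP}}}
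\newcommand{\Dno}{\calD_{\mathrm{no}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\thr}{\vartheta_{\calF}}
\newcommand{\thrs}{\vartheta^{*}_{\calF}}
\newcommand{\Gap}[2]{\mathsf{MaxCSP}(\calF)[#1,#2]}

\title{An Elementary Proof of the Dichotomy Theorem\\ for Multi-Pass Streaming CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-pass streaming algorithm for a constraint satisfaction problem (CSP) reads the list of
constraints $p$ times, and must then estimate the largest fraction of them that one assignment can
satisfy. Fei, Minzer and Wang proved that the basic linear program marks the exact limit of such
algorithms in small space. We give a short and self-contained proof of their dichotomy theorem. For
every finite predicate family $\calF$ and every $c\in(0,1)$ there is a threshold $s\in(0,c]$ with
two properties:
\begin{enumerate}
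\item Constantly many passes and $O_\eps(\log n)$ bits suffice to tell value at least $c$ from
value at most $s-\eps$.
\item Telling value at least $c$ from value at most $s+\eps$ in $p$ passes takes
$\Omega_\eps(\sqrt n/p)$ bits.
\end{enumerate}
The second bound matches the later improvement, by the same authors, of their original
$\Omega_\eps(n^{1/3}/p)$, and our proof extends it to randomly ordered streams. The algorithm is
stochastic gradient ascent. The lower bound rests on a one-sided inequality for rectangles, which
we prove by computing two moments. It uses no Fourier analysis and no hypercontractivity.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Constraint satisfaction problems (CSPs) give a common language for Max-Cut, Max-SAT, graph coloring
and many other optimization problems. In several models of computation, a single convex relaxation
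turns out to be the best approximation algorithm for all of them at once. Fei, Minzer and
Wang~\cite{FMW25b} established a theorem of this kind for multi-pass streaming. The purpose of this
paper is to prove both halves of their theorem from first principles.

\subsection{Constraint Satisfaction Problems}

Throughout, we fix an arity $k$, a finite alphabet $\Sigma$, and a family $\calF$ of predicates
$f\colon\Sigma^k\to\{0,1\}$. As in~\cite{FMW25b}, we assume that some predicate in $\calF$ is
satisfiable.

\begin{definition}
An \emph{instance} $\calI=(\calV,(C_1,\dots,C_m))$ has a set $\calV$ of variables and a nonempty
list of constraints, with repetitions allowed. The constraint $C_i$ applies a predicate
$f_i\in\calF$ to distinct variables $v_{i,1},\dots,v_{i,k}\in\calV$. The \emph{value} of $\calI$ is
\[
\val_\calI:=\max_{\tau\colon\calV\to\Sigma}\ \frac1m\sum_{i=1}^m
f_i\big(\tau(v_{i,1}),\dots,\tau(v_{i,k})\big).
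\]
\end{definition}

\begin{definition}
For $0\le s<c\le1$, an algorithm solves $\Gap cs$ if it accepts every instance of value at least
$c$ and rejects every instance of value at most $s$, in each case with probability at least $2/3$.
\end{definition}

We write $n$ for the number of variables of the input and, as in~\cite{FMW25b}, assume that the
number of constraints is polynomial in $n$.

\subsubsection{CSPs in One Pass}

Kapralov, Khanna and Sudan~\cite{KKS15} showed that beating the trivial approximation for Max-Cut
in one pass takes about $\sqrt n$ space, even when the edges arrive in random order;
see~\cite{SSSV23} for other CSPs in random order. For adversarial order, Kapralov and
Krachun~\cite{KK19} raised the bound to $\Omega(n)$. Chou, Golovnev, Sudan and
Velusamy~\cite{CGSV24} proved a dichotomy for sketching algorithms. More recently, the basic linear
program was shown to determine the best approximation ratio achievable in one pass and sublinear
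space~\cite{ABF26,FMW26,STV26}.

\subsubsection{CSPs in Many Passes}

Fei, Minzer and Wang proved a space lower bound of $\Omega(n^{1/3}/p)$ for $p$ passes, first for
Max-Cut~\cite{FMW25a} and then for every integrality gap of the basic linear
program~\cite{FMW25b}. The latter paper also gives a matching algorithm, so its threshold is the
one that Yoshida~\cite{Yos11} had found for constant-query algorithms. In~\cite{FMW26} they improved
the lower bound to $\max\{\Omega(\sqrt n/p),\,n\cdot2^{-O(p)}\}$. The first term is optimal up to
logarithmic factors for telling bipartite graphs from graphs that are far from
bipartite; see~\cite{FR26}.

\subsection{Main Result}

We give a new proof of the following form of~\cite[Theorem 1.4]{FMW25b}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a continuous non-decreasing function $\thr\colon(0,1)\to(0,1)$, with $\thr(c)\le c$
everywhere, such that the following hold for all fixed $0<s<c<1$.
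\begin{enumerate}[label=(\arabic*)]
\item If $s<\thr(c)$, then a randomized streaming algorithm solves $\Gap cs$ with $O(1)$ passes and
$O(\log n)$ space.
\item If $s>\thr(c)$, then every randomized $p$-pass streaming algorithm for $\Gap cs$ uses
$\Omega_{c,s}(\sqrt n/p)$ space, even if the constraints arrive in random order.
\end{enumerate}
\end{restatable}

The original statement has $n^{1/3}$ in place of $\sqrt n$, and the exponent $1/2$ is due
to~\cite{FMW26}. To our knowledge the extension to random order is new. It answers the third open
problem of~\cite[Section 1.4]{FMW25b}: shuffling the stream does not move the threshold.

\subsubsection{Discussion: Comparison with Earlier Proofs}

The lower bound of~\cite{FMW25b} encodes a solution of the linear program by hypergraph matchings
with labels in a finite Abelian group. It refines a protocol round by round, tracking a potential
function and the probability of exposing a cycle. It then bounds the discrepancy of the resulting
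rectangles through a level-$d$ inequality for labeled matchings, which is derived from global
hypercontractivity~\cite{KLM23}. The proof in~\cite{FMW26} combines this framework with the
Fourier-$\ell_1$ induction of~\cite{KK19}. On the algorithmic side, \cite{FMW25b} implements a
degree reduction~\cite{Tre01} inside the stream and calls Yoshida's local algorithm~\cite{Yos11},
which in turn calls a distributed solver for packing programs~\cite{KMW06}.

We keep the threshold function and its convexity, the blow-up of a gap
instance~\cite{Yos11,FMW25b}, and the plan of splitting a rectangle into a few exposed constraints
and a pseudorandom remainder~\cite{FMW25a,FMW25b}. None of the tools in the previous paragraph is
needed. Beyond textbook facts about probability and convexity, the only result we quote is
Hoeffding's inequality.

\subsection{Techniques}

\subsubsection{Solving the Linear Program by Gradient Ascent}

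Once the marginals of the variables are fixed, the basic linear program splits into one small
problem per constraint. Its value is therefore the maximum of an average of concave Lipschitz
functions, each involving $k$ variables. We run projected stochastic gradient ascent, in which every
variable consults a single random constraint per round. The standard analysis~\cite{Zin03,NJLS09},
with distances weighted by degrees, shows that constantly many rounds suffice whatever the degrees
are. The final state of a variable depends on constantly many constraints, which we fetch from the
stream.

Simulating a local computation around a sampled point is an idea of Parnas and Ron~\cite{PR07}.
Local simulation and neighbor sampling were used for streaming Max-DICUT in~\cite{SSSV25,ABFS26},
and Yoshida~\cite{Yos26} evaluates gradient descent locally to test bounded-degree 2SAT.

\subsubsection{A One-Sided Bound for Rectangles}

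We replace each variable of a gap instance by $N$ copies and draw $DN$ random constraints on the
copies, where $D$ is a constant. In the NO distribution they are uniform. In the planted
distribution they are biased towards a hidden assignment $x$, as prescribed by a solution $\mu$ of
the linear program. We share the constraints among $T$ players, so that each holds $\alpha N$ of
them, where $\alpha=D/T$.

A greedy decomposition reduces matters to rectangles $R$ in which a short list $F$ of constraints is
fixed and the other constraints are \emph{spread}: any $d$ of them take given values with at most
$2^d$ times the uniform probability. For such a rectangle we prove
\begin{equation}\label{eq:intro}
\calD_\mu(R)\ \ge\ 0.99\cdot Z_\mu(F)\cdot\Dno(R),
\end{equation}
where $Z_\mu(F)$ accounts for the fixed constraints and equals $1$ if they form a forest.

The unfixed constraints contribute the expectation of a product of $T$ nonnegative functions of $x$.
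An upper bound on this expectation would call for moments of order $T$. We only need a lower bound,
as in the corruption method~\cite{Raz92}, so we may discard atypical $x$, and two moments are
enough. Each player's constraints form a very sparse hypergraph, and a union bound shows that each
factor has mean $1\pm O(\alpha^2)$ and variance $O(\alpha^2)$. The total loss is
$O(T^{3/2}\alpha^2)=O(D^2/\sqrt T)$, which is small when $T$ is a large constant.

Cutting a random stream into many subcritical pieces goes back to~\cite{KKS15}. Our moment
computation is in the spirit of those for sparse planted models~\cite{MNS15} and of the second
moment proof of the spread lemma~\cite{MNSZ22}.

\subsubsection{Ruling Out Cycles by Planting Again}

It remains to show that $F$ is usually a forest, and for this we use~\eqref{eq:intro} a second time.
Plant a random two-coloring, and draw only constraints whose variables have equal colors. In this
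model $Z(F)$ is $1$ for forests and at least $2$ otherwise. Since the planted probabilities of
disjoint rectangles add up to at most $1$, rectangles with a cycle must have small total mass under
$\Dno$. Thus we never follow a protocol through its rounds, and the proof applies to any partition
into rectangles.

\subsection{Open Problems}

We mention three questions that our argument does not settle.
\begin{enumerate}
\item \textbf{Few passes:} can the bound $n\cdot2^{-O(p)}$ of~\cite{FMW26} be obtained by a
similar computation?
\item \textbf{Reshuffling:} our random order is drawn once. Does the lower bound survive if each
pass has a fresh random order?
\item \textbf{Dependence on the error:} our algorithm estimates the value of the linear program to
within $\eps$ using $O(\eps^{-2})$ passes and $\exp(O(\eps^{-2}))\log n$ space. Can both
dependences be polynomial?
\end{enumerate}

\section{Preliminaries}

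\subsection{General Notations}

\paragraph{Probability.} For a finite set $A$, the symbols $\bE_{y\in A}$ and $\bP_{y\in A}$ refer
to a uniformly random element, and $\Delta(A)\subseteq\bR^A$ is the set of distributions on $A$. For
a sequence $y$ and a set $I$ of indices, $y_I$ is the corresponding subsequence. Implied constants
may depend on $\calF$.

\paragraph{Convexity.} A concave function $\varphi\colon\bR^d\to\bR$ has a \emph{supergradient} at
each point $a$, that is, a vector $g$ with $\varphi(b)\le\varphi(a)+\langle g,b-a\rangle$ for all
$b$. If $\varphi$ is $1$-Lipschitz in the $\ell_1$ norm, then $g\in[-1,1]^d$. Euclidean projection
onto a closed convex set does not increase the distance to any point of that set.

\subsection{Streaming Algorithms}

A deterministic $p$-pass algorithm with space $S$ has a state in $\{0,1\}^S$. It scans the list of
constraints $p$ times in the same order, updates the state after each constraint, and answers
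according to the final state. Our lower bound holds for any distribution over such algorithms. Our
upper bound is a single program for all $n$, which stores any random bits that it wants to reuse.

In the \emph{random order} model the list is permuted uniformly at random before the first pass, and
the success probability is also taken over this permutation.

\subsection{Concentration Inequalities}

\begin{proposition}[Hoeffding~\cite{Hoe63}]\label{prop:hoeffding}
Let $X$ be the average of $M$ independent $[0,1]$-valued random variables, and let $\eps>0$. Then
each of the events $X\ge\bE X+\eps$ and $X\le\bE X-\eps$ has probability at most $\exp(-2\eps^2M)$.
\end{proposition}

\section{The Approximability Threshold}

In this section we define $\thr$, state the algorithmic and hardness theorems, and deduce
Theorem~\ref{thm:main} from them. The deduction follows~\cite[Section 3]{FMW25b}.

\subsection{The Basic Linear Program}

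\begin{definition}
A \emph{consistent family} $\mu$ on an instance $\calI$, over a finite alphabet $\Gamma$, consists
of distributions $\mu_i\in\Delta(\Gamma^k)$ for $i\in[m]$ and $\pi_v\in\Delta(\Gamma)$ for
$v\in\calV$, such that the $j$-th marginal of $\mu_i$ is $\pi_{v_{i,j}}$ for all $i,j$. The
\emph{basic linear program} is
\[
\lpval_\calI:=\max_\mu\ \frac1m\sum_{i=1}^m\bE_{b\sim\mu_i}[f_i(b)],
\]
where $\mu$ ranges over the consistent families over $\Sigma$.
\end{definition}

Taking point masses shows that $\lpval_\calI\ge\val_\calI$.

\begin{definition}
For $c\in(0,1)$, let $\thrs(c):=\inf\{\val_\calI:\lpval_\calI\ge c\}$ and
$\thr(c):=\min\{c,\thrs(c)\}$.
\end{definition}

The infimum is over a nonempty set, since a single satisfiable constraint has LP value $1$.

\begin{lemma}\label{lem:threshold}
The function $\thr$ is non-decreasing and continuous, and $0<\thr(c)\le c$ for all $c\in(0,1)$.
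\end{lemma}

\begin{proof}
Clearly $\thrs$ is non-decreasing. If $\lpval_\calI\ge c$, then at least a $c$ fraction of the
constraints have satisfiable predicates, and a random assignment gives
$\val_\calI\ge c|\Sigma|^{-k}$. Hence $\thrs(c)>0$.

Given two instances, repeat their lists until they have equal length, and take the union on disjoint
sets of variables. This averages both the values and the LP values, so $\thrs$ is midpoint convex.
Let $a\le b$ be its left and right limits at $c$. Letting $h\to0^+$ in
$2\thrs(c+h)\le\thrs(c-h)+\thrs(c+3h)$ gives $2b\le a+b$. So $a=b$, and $\thrs$ is continuous. The
claims about $\thr$ follow.
\end{proof}

\subsection{Main Results}

\begin{restatable}[Algorithm]{theorem}{algothm}\label{thm:algo}
For every $\eps\in(0,1)$ there is a randomized streaming algorithm with $O(\eps^{-2})$ passes and
$O_\eps(\log n)$ space that, on input $\calI$, outputs a number within $\eps$ of $\lpval_\calI$ with
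probability at least $2/3$.
\end{restatable}

\begin{restatable}[Hardness]{theorem}{hardthm}\label{thm:hard}
Fix an instance $\calI$ with $\val_\calI=s$ and $\lpval_\calI=c$, and fix $0<\eps<(c-s)/2$. Every
$p$-pass algorithm for $\Gap{c-\eps}{s+\eps}$ uses $\Omega_{\calI,\eps}(\sqrt n/p)$ space, even on
inputs with $O_{\calI,\eps}(n)$ constraints in random order. If $c=1$, the same holds for
$\Gap{1}{s+\eps}$.
\end{restatable}

We prove Theorem~\ref{thm:algo} in Section~\ref{sec:algo} and Theorem~\ref{thm:hard} in
Sections~\ref{sec:reduction}--\ref{sec:moments}. Together they give the main theorem.

\mainthm*

\begin{proof}
The properties of $\thr$ are given by Lemma~\ref{lem:threshold}.

Suppose that $s<\thr(c)$. By continuity, $s<\thr(c')$ for some $c'<c$. An instance of value at most
$s$ then has LP value below $c'$, while an instance of value at least $c$ has LP value at least $c$.
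Theorem~\ref{thm:algo} with $\eps=(c-c')/3$ separates the two cases.

Suppose that $\thr(c)<s<c$. By continuity, $\thr(c')<s$ for some $c'\in(c,1)$. As $s<c'$, this means
that $\thrs(c')<s$. So some instance $\calI$ has $\lpval_\calI>c$ and $\val_\calI<s$. Apply
Theorem~\ref{thm:hard} to $\calI$ with $\eps=\min\{\lpval_\calI-c,\ s-\val_\calI\}$.
\end{proof}

\section{The Multi-Pass Algorithm}\label{sec:algo}

We first write the linear program in terms of the marginals alone. We then optimize the marginals by
a random local process, and finally sample from that process in the stream.

\subsection{Eliminating the Local Distributions}

For $f\in\calF$ and arbitrary vectors $a_1,\dots,a_k\in\bR^\Sigma$, define
\[
\varphi_f(a_1,\dots,a_k):=\max_{\nu\in\Delta(\Sigma^k)}
\Big(\bE_{b\sim\nu}[f(b)]-\sum_{j=1}^k\|\nu^{(j)}-a_j\|_1\Big),
\]
where $\nu^{(j)}$ is the $j$-th marginal of $\nu$.

\begin{lemma}\label{lem:phi}
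The function $\varphi_f$ is concave and $1$-Lipschitz in the $\ell_1$ norm. If $a_1,\dots,a_k$ are
distributions, then $\varphi_f(a_1,\dots,a_k)$ is the maximum of $\bE_{b\sim\nu}[f(b)]$ over all
$\nu$ with these marginals.
\end{lemma}

\begin{proof}
The expression being maximized is jointly concave in $(\nu,a)$ and $1$-Lipschitz in $a$, which gives
the first claim. In the second claim, $\varphi_f$ is clearly at least the stated maximum. Conversely,
take any $\nu$, draw $b\sim\nu$, and for each $j$ draw $b_j'$ given $b_j$ from an optimal coupling of
$\nu^{(j)}$ and $a_j$. Then $b'$ has marginals $a_1,\dots,a_k$, and
\[
\bE[f(b')]\ge\bE[f(b)]-\bP[b'\ne b]\ge\bE[f(b)]-\sum_j\|\nu^{(j)}-a_j\|_1.\qedhere
\]
\end{proof}

Let $\calI$ be the input. For $\pi\in\Delta(\Sigma)^\calV$, put
$\varphi_i(\pi):=\varphi_{f_i}(\pi_{v_{i,1}},\dots,\pi_{v_{i,k}})$ and
$\Phi(\pi):=\frac1m\sum_i\varphi_i(\pi)$. By Lemma~\ref{lem:phi}, we have $\varphi_i(\pi)\in[0,1]$
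and $\lpval_\calI=\max_\pi\Phi(\pi)$.

Fix once and for all a supergradient of each $\varphi_f$ at each point. For a variable $v$ of $C_i$,
let $\nabla_{i,v}(\pi)\in[-1,1]^\Sigma$ be the block belonging to $v$ in the supergradient of
$\varphi_{f_i}$ at $(\pi_{v_{i,1}},\dots,\pi_{v_{i,k}})$.

\subsection{Stochastic Gradient Ascent}

Let $d_v$ be the number of constraints containing $v$, and ignore variables with $d_v=0$. Set
$\eta:=\eps/(k|\Sigma|)$ and $r:=\lceil2k^2|\Sigma|/\eps^2\rceil$. For each variable $v$ and each
round $t\ge0$, independently choose a uniformly random constraint $C_{i(v,t)}$ containing $v$. Start
with every $\pi_v^0$ uniform, and let
\begin{equation}\label{eq:update}
\pi_v^{t+1}:=\text{the Euclidean projection of }\ \pi_v^t+\eta\,\nabla_{i(v,t),v}(\pi^t)\
\text{ onto }\Delta(\Sigma).
\end{equation}

\begin{lemma}\label{lem:sgd}
Let $i\in[m]$ and $t\in\{0,\dots,r-1\}$ be uniform and independent of all other choices. Then
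$X:=\varphi_i(\pi^t)$ satisfies $\lpval_\calI-\eps\le\bE X\le\lpval_\calI$.
\end{lemma}

\begin{proof}
We have $\bE X=\frac1r\sum_{t<r}\bE\,\Phi(\pi^t)\le\lpval_\calI$. Let $\pi^*$ maximize $\Phi$, and
put $\Psi_t:=\frac1m\sum_vd_v\|\pi_v^t-\pi_v^*\|_2^2$. Since $\sum_vd_v=km$, we have $\Psi_0\le2k$.
Drop the projection in~\eqref{eq:update} and expand the square. The weight $d_v$ cancels the
probability $1/d_v$ that $v$ chooses a given constraint, so
\begin{align*}
\bE[\Psi_{t+1}\mid\pi^t]
&\le\Psi_t-\frac{2\eta}m\sum_{i=1}^m\sum_{v\in C_i}
\big\langle\nabla_{i,v}(\pi^t),\,\pi_v^*-\pi_v^t\big\rangle+\eta^2k|\Sigma|\\
&\le\Psi_t-2\eta\big(\Phi(\pi^*)-\Phi(\pi^t)\big)+\eta^2k|\Sigma|,
\end{align*}
where the second step is the supergradient inequality. Taking expectations and summing over $t<r$
gives $\lpval_\calI-\bE X\le k/(\eta r)+\eta k|\Sigma|/2\le\eps$.
\end{proof}

\subsection{Implementation in Multi-Pass Streaming}

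\algothm*

\begin{proof}
We sample $X$ by drawing only the choices on which it depends.
\begin{enumerate}
\item Count the constraints in one pass, draw $i$ and $t$, and fetch $C_i$ in a second pass. Let
$W_t$ be the set of its variables.
\item For $u=t-1,\dots,0$, use one pass to compute $d_v$ for all $v\in W_{u+1}$, and another to fetch
a uniformly random constraint $C_{i(v,u)}$ for each such $v$. Let $W_u\supseteq W_{u+1}$ be the set
of variables of these constraints.
\end{enumerate}
By~\eqref{eq:update} and induction on $u$, the fetched constraints determine $\pi_v^u$ for all
$v\in W_u$, and hence they determine $X$. Each $i(v,u)$ is drawn at most once, and $W_{u+1}$ does not
depend on the choices of round $u$ or earlier. So $X$ has the distribution in Lemma~\ref{lem:sgd}. We
use at most $2r$ passes, and since $|W_u|\le k^r$ we store $O_\eps(\log n)$ bits.

Run $\lceil2/\eps^2\rceil$ independent copies in parallel. By Proposition~\ref{prop:hoeffding} and
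Lemma~\ref{lem:sgd}, their average is within $2\eps$ of $\lpval_\calI$ with probability at least
$0.9$.

No real arithmetic is needed. Up to renaming the variables, the record of fetched constraints has
only $O_\eps(1)$ possible forms, so a fixed finite table gives a rational number within $\eps$ of
$X$. We draw $O_\eps(1)$ uniform integers from ranges of size at most $\max\{m,r\}$. With
$O_\eps(\log n)$ random bits, this can be done up to total variation distance $0.1$ overall. The
output is thus within $3\eps$ of $\lpval_\calI$ with probability at least $0.8$. Finally, replace
$\eps$ by $\eps/3$.
\end{proof}

\section{Streaming Lower Bound from Communication Complexity}\label{sec:reduction}

From now on $\calI=(\calV,(C_1,\dots,C_m))$ is a fixed instance that serves as a template. In this
section we build the hard distributions from it, state the communication lower bound, and deduce
Theorem~\ref{thm:hard}.

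\subsection{The Blow-Up and Its Weights}

For an integer $N$, the blow-up of $\calI$ has variable set $\calV\times[N]$. We call
$\{v\}\times[N]$ the \emph{cloud} of $v$. Let $\calE:=[m]\times[N]^k$. An \emph{edge}
$e=(i,a_1,\dots,a_k)\in\calE$ stands for the constraint that applies $f_i$ to the distinct variables
$(v_{i,1},a_1),\dots,(v_{i,k},a_k)$, and we call $i$ its \emph{type}. A sequence of edges is thus an
instance. For an assignment $x$ to $\calV\times[N]$, we write $x_{|e}$ for the tuple of its values on
the variables of $e$.

\begin{definition}
Let $\mu$ be a consistent family on $\calI$ over an alphabet $\Gamma$. We write $x\sim\pi$ for the
random element of $\Gamma^{\calV\times[N]}$ with independent coordinates $x_{(v,a)}\sim\pi_v$. For
$x$ in the support of this distribution and an edge $e$ of type $i$, define the \emph{weight}
\[
K_e(x):=\frac{\mu_i(b)}{\prod_{j=1}^k\pi_{v_{i,j}}(b_j)},\qquad\text{where }b=x_{|e}.
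\]
Let $\overline K(x):=\bE_{e\in\calE}K_e(x)$. Let $L\ge1$ be the largest value of any weight; it does
not depend on $N$.
\end{definition}

The communication lower bound uses consistency only through the following identity.

\begin{lemma}\label{lem:leaf}
If a function $g(x)$ depends on at most one of the $k$ variables of $e$, and arbitrarily on variables
outside $e$, then $\bE_{x\sim\pi}[K_e(x)g(x)]=\bE_{x\sim\pi}[g(x)]$.
\end{lemma}

\begin{proof}
Let $e$ have type $i$, and suppose that $g$ ignores all variables of $e$ except perhaps the $j$-th.
Fix the value $\sigma$ of that variable. The average of $K_e$ over the other $k-1$ variables is
$\sum_{b:\,b_j=\sigma}\mu_i(b)/\pi_{v_{i,j}}(\sigma)=1$.
\end{proof}

\subsection{The Communication Game}

\begin{definition}
For an integer $D\ge1$, define two distributions on $\calE^{DN}$.
\begin{enumerate}
\item \textbf{The NO distribution} $\Dno$ is uniform.
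\item \textbf{The planted distribution} $\calD_\mu$ first draws $x\sim\pi$. It then draws $DN$
independent edges, each equal to $e$ with probability $K_e(x)/(|\calE|\,\overline K(x))$. If
$\overline K(x)=0$, it draws them uniformly.
\end{enumerate}
\end{definition}

For a divisor $T$ of $N$, put $\alpha:=D/T$ and $\ell:=\alpha N$. We cut a sequence in $\calE^{DN}$
into $T$ consecutive blocks of length $\ell$, one for each of $T$ players. A \emph{rectangle} is a
set $A_1\times\dots\times A_T$ with each $A_t\subseteq\calE^\ell$.

\begin{restatable}{theorem}{commthm}\label{thm:comm}
For every consistent family $\mu$ on $\calI$ and every $D\ge1$, there are an integer $T$ and a
constant $\gamma>0$ such that the following holds for all large multiples $N$ of $T$. If $\calE^{DN}$
is partitioned into at most $2^{\gamma\sqrt N}$ rectangles and $Y$ is a union of some of them, then
$\calD_\mu(Y)\ge\Dno(Y)-0.05$.
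\end{restatable}

\subsection{Streaming Lower Bound}

\hardthm*

\begin{proof}[Proof assuming Theorem~\ref{thm:comm}]
Let $\mu$ be an optimal solution of the basic linear program of $\calI$. Fix an integer
$D>\eps^{-2}|\calV|\ln|\Sigma|$, and take $T$ and $\gamma$ from Theorem~\ref{thm:comm}. Given a large
$n$, let $N$ be the largest multiple of $T$ with $|\calV|N\le n$. The surplus variables are unused.

\paragraph{Step 1: soundness.} Fix an assignment $\tau\colon\calV\times[N]\to\Sigma$. Reading $\tau$
at an independent uniform point of each cloud gives a random assignment to $\calI$. Its expected
value equals the probability that $\tau$ satisfies a uniform edge, so this probability is at most
$s$. By Proposition~\ref{prop:hoeffding} and a union bound over $\tau$, an instance from $\Dno$ has
value above $s+\eps$ with probability at most $|\Sigma|^{|\calV|N}\exp(-2\eps^2DN)=o(1)$.

\paragraph{Step 2: completeness.} Let $\widehat\pi_v$ be the empirical distribution of $x\sim\pi$ on
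the cloud of $v$. It tends to $\pi_v$ in probability as $N\to\infty$. Hence
\[
\bE_{e\in\calE}\big[K_e(x)\,\mathbf 1\{x\text{ satisfies }e\}\big]
=\frac1m\sum_{i=1}^m\ \sum_{b:\,\mu_i(b)>0}\mu_i(b)f_i(b)
\prod_{j=1}^k\frac{\widehat\pi_{v_{i,j}}(b_j)}{\pi_{v_{i,j}}(b_j)}
\]
tends to $c$ in probability, and in the same way $\overline K(x)$ tends to $1$. So with probability
$1-o(1)$ over $x$, we have $\overline K(x)>0$ and each planted edge is satisfied by $x$ with
probability at least $c-\eps/2$. By Proposition~\ref{prop:hoeffding}, an instance from $\calD_\mu$
has value at least $c-\eps$ with probability $1-o(1)$. If $c=1$, then $x$ satisfies every edge of
positive weight, so the value is exactly $1$ whenever $\overline K(x)>0$.

\paragraph{Step 3: from an algorithm to rectangles.} By Steps 1 and 2, a correct algorithm rejects
with probability at least $2/3-o(1)$ under $\Dno$ and at most $1/3+o(1)$ under $\calD_\mu$. This is
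also true in the random order model, because both distributions are invariant under permuting the
edges. By averaging, we can fix the algorithm's randomness so that the set $Y$ of rejected sequences
satisfies $\Dno(Y)-\calD_\mu(Y)\ge1/4$.

Suppose that the algorithm uses space $S$, and record its state at the end of every block in every
pass. There are at most $2^{pTS}$ possible records. An input produces a given record exactly when
each block, in each pass, leads from the state prescribed before it to the state prescribed after it.
This is a separate condition on each block, so the inputs with a given record form a rectangle. The
record determines the answer, so $Y$ is a union of these rectangles. Theorem~\ref{thm:comm} now forces
$pTS>\gamma\sqrt N$, that is, $S=\Omega(\sqrt n/p)$.
\end{proof}

\section{The Communication Lower Bound}\label{sec:comm}

Here we state two lemmas and derive Theorem~\ref{thm:comm} from them. The first breaks an arbitrary
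rectangle into structured ones, and the second bounds the planted mass of a structured rectangle from
below.

\subsection{Pseudorandomness Notions}

\begin{definition}
A random sequence of edges $(y_j)_{j\in J}$ is \emph{spread} if
$\bP[y_H=z]\le(2/|\calE|)^{|H|}$ for all $H\subseteq J$ and $z\in\calE^H$.
\end{definition}

This is a form of blockwise density~\cite{GLMWZ16}, and it plays the role of globalness
in~\cite{FMW25b}. The name comes from the literature on sunflowers~\cite{ALWZ21}. A uniform sequence
is spread, and so is the concatenation of two independent spread sequences.

\begin{definition}
A nonempty set $A\subseteq\calE^\ell$ is \emph{$w$-structured} if it comes with a set
$I\subseteq[\ell]$ of at most $w$ indices such that $y_I$ is the same for all $y\in A$, and
$y_{[\ell]\setminus I}$ is spread for uniform $y\in A$. The entries of $y_I$ are the \emph{fixed
edges} of $A$.

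A rectangle $R=A_1\times\dots\times A_T$ is \emph{$w$-structured} if each $A_t$ is. We write $F_R$
for the list of the fixed edges of $A_1,\dots,A_T$, with multiplicity.
\end{definition}

For a consistent family $\mu$ and a list $F$ of edges, let
\[
Z_\mu(F):=\bE_{x\sim\pi}\prod_{e\in F}K_e(x).
\]

\subsection{Two Main Lemmas}

\begin{restatable}[Decomposition lemma]{lemma}{declemma}\label{lem:dec}
Let $w>0$. Every set $A\subseteq\calE^\ell$ is a disjoint union of $w$-structured sets and a
remainder of size at most $2^{-w}|\calE|^\ell$.
\end{restatable}

\begin{restatable}[Planting lemma]{lemma}{plantlemma}\label{lem:plant}
Fix a consistent family $\mu$ on $\calI$ and an integer $D\ge1$, and let $T$ be large enough in terms
of these. Let $N$ be a multiple of $T$, and put $w:=\sqrt{\alpha N}/(kT)$. Then every $w$-structured
rectangle $R$ satisfies
\[
\calD_\mu(R)\ge0.99\cdot Z_\mu(F_R)\cdot\Dno(R).
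\]
\end{restatable}

Lemma~\ref{lem:dec} is standard, and its one-paragraph proof is in Appendix~\ref{app:dec}. We prove
Lemma~\ref{lem:plant} in Sections~\ref{sec:plant} and~\ref{sec:moments}.

\subsection{Forests and Cycles}

The \emph{incidence graph} of a list $F$ of edges has a vertex for each entry of $F$ and a vertex for
each variable occurring in $F$. Each entry is joined to its $k$ variables. We call $F$ \emph{acyclic}
if this graph is a forest.

Let $\eq$ be the consistent family on $\calI$ over $\{0,1\}$ in which every $\pi_v$ is uniform and
every $\mu_i$ is uniform on $\{0^k,1^k\}$. It has nothing to do with the predicates, and it serves
only to detect cycles. The first item below is the analog of the computation
in~\cite[Section 7.3]{FMW25b}.

\begin{lemma}\label{lem:forest}
Let $F$ be a list of edges.
\begin{enumerate}[label=(\arabic*)]
\item If $F$ is acyclic, then $Z_\mu(F)=1$ for every consistent family $\mu$.
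\item If $F$ is not acyclic, then $Z_\eq(F)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The empty list has $Z_\mu=1$. Otherwise, root each tree of the forest and take an entry $e$ of
maximum depth. Only the parent of $e$ can be shared with other entries. By Lemma~\ref{lem:leaf},
deleting $e$ does not change $Z_\mu(F)$, and we conclude by induction.

(2) For the family $\eq$, the weight $K_e(x)$ is $2^{k-1}$ if $x$ is constant on $e$, and $0$
otherwise. Suppose that $F$ involves $b$ variables and its incidence graph has $\kappa$ components.
The probability that $x$ is constant on every entry is $2^{\kappa-b}$, so
$\log_2Z_\eq(F)=k|F|-(|F|+b)+\kappa$. This is the number of edges of the incidence graph, minus its
number of vertices, plus its number of components. It is at least $1$ when the graph has a cycle.
\end{proof}

\subsection{Proof of the Communication Lower Bound}

\commthm*

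\begin{proof}
Take $T$ large enough for Lemma~\ref{lem:plant} to hold for both $\mu$ and $\eq$. Let
$w=\sqrt{\alpha N}/(kT)$ and $\gamma:=\sqrt\alpha/(2kT)$, so that the partition has at most $2^{w/2}$
rectangles.

Apply Lemma~\ref{lem:dec} to each of the $T$ sides of each rectangle, and take products of the
structured pieces. This gives a family $\calR$ of disjoint $w$-structured rectangles, each contained
in $Y$ or disjoint from $Y$. The inputs that $\calR$ misses have $\Dno$-mass at most
$2^{w/2}\cdot T\cdot2^{-w}$, which is at most $0.01$ for large $N$.

Let $q$ be the total $\Dno$-mass of those $R\in\calR$ for which $F_R$ is not acyclic.
Lemmas~\ref{lem:plant} and~\ref{lem:forest}, applied to $\eq$, give
\[
1\ \ge\ \sum_{R\in\calR}\calD_\eq(R)\ \ge\ 0.99\sum_{R\in\calR}Z_\eq(F_R)\,\Dno(R)
\ \ge\ 0.99\,(0.99+q).
\]
Hence $q\le0.03$, and the rectangles with acyclic $F_R$ cover all but $0.04$ of the mass of $\Dno$.
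The same two lemmas, now applied to $\mu$, give
\[
\calD_\mu(Y)\ \ge\sum_{\substack{R\in\calR,\ R\subseteq Y\\F_R\text{ acyclic}}}\calD_\mu(R)
\ \ge\ 0.99\,\big(\Dno(Y)-0.04\big)\ \ge\ \Dno(Y)-0.05.\qedhere
\]
\end{proof}

\section{Bounding the Planted Mass of Structured Rectangles}\label{sec:plant}

In this section we derive the planting lemma from the following estimate, whose proof is in
Section~\ref{sec:moments}. Fix a consistent family $\mu$, and let $\Lambda:=12k\,3^kL$.

\begin{restatable}[Moment lemma]{lemma}{momentlemma}\label{lem:moment}
Suppose that $\Lambda\alpha\le1/2$. Let $B$ be a set of at most $\sqrt{\alpha N}$ variables, and let
$h\ge0$ be a function of $x_B$ with $\bE_{x\sim\pi}h(x)=1$. If $(y_j)_{j\in J}$ is a spread sequence
of at most $2\alpha N$ edges, then
\[
\bigg|\,\bE_{x\sim\pi}\Big[h(x)\cdot\bE_y\prod_{j\in J}K_{y_j}(x)\Big]-1\,\bigg|\le3\Lambda^2\alpha^2.
\]
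\end{restatable}

\plantlemma*

\begin{proof}
Write $R=A_1\times\dots\times A_T$, and let $I_t$ be the set of fixed indices of $A_t$. We may assume
that $Z_\mu(F_R)>0$, and that $T$ is large enough for $\Lambda\alpha\le1/2$.

\paragraph{Step 1: separating the fixed edges.} Define
\[
h:=\frac{\prod_{e\in F_R}K_e}{Z_\mu(F_R)},\qquad
g_0:=\overline K^{\,\ell}=\bE_{y\in\calE^\ell}\prod_{j\in[\ell]}K_{y_j},\qquad
g_t:=\bE_{y\in A_t}\prod_{j\in[\ell]\setminus I_t}K_{y_j}\quad(t\in[T]).
\]
The function $h$ is nonnegative, has mean $1$, and depends on at most $kTw=\sqrt{\alpha N}$
variables. Let $\nu$ be the distribution of density $h$ with respect to $\pi$. Given $x$ with
$g_0(x)>0$, the $t$-th block of a planted instance lies in $A_t$ with probability
\[
\sum_{y\in A_t}\ \prod_{j\in[\ell]}\frac{K_{y_j}(x)}{|\calE|\,\overline K(x)}
=\frac{|A_t|}{|\calE|^\ell}\cdot\frac{g_t(x)}{g_0(x)}\cdot\prod_{e\text{ fixed in }A_t}K_e(x).
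\]
Let $G$ be the event that $|g_t(x)-1|\le1/2$ for all $t\in\{0,\dots,T\}$. The blocks are independent
given $x$. Multiplying over $t$ and discarding all $x$ outside $G$, we get
\begin{equation}\label{eq:factor}
\calD_\mu(R)\ \ge\ \Dno(R)\cdot Z_\mu(F_R)\cdot
\bE_\nu\Big[\mathbf 1_G\prod_{t=1}^T\frac{g_t}{g_0}\Big].
\end{equation}
It remains to show that the last expectation is at least $0.99$.

\paragraph{Step 2: two moments.} Put $\xi_t:=g_t-1$ and $\delta:=9\Lambda^2\alpha^2$. For each
$t\in\{0,\dots,T\}$, the function $g_t$ is the expected product of the weights along a spread sequence
of at most $\alpha N$ edges. Concatenating two independent copies of this sequence represents $g_t^2$
in the same way. By Lemma~\ref{lem:moment}, both $\bE_\nu g_t$ and $\bE_\nu g_t^2$ are within
$\delta/3$ of $1$. Since $\xi_t^2=(g_t^2-1)-2(g_t-1)$, we obtain
\[
|\bE_\nu\xi_t|\le\delta/3\qquad\text{and}\qquad\bE_\nu\xi_t^2\le\delta.
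\]
Markov's inequality and a union bound give $\nu(G^c)\le4(T+1)\delta\le8T\delta$. By Cauchy--Schwarz,
\[
\big|\bE_\nu[\mathbf 1_G\,\xi_t]\big|\le|\bE_\nu\xi_t|+\sqrt{\nu(G^c)\cdot\bE_\nu\xi_t^2}
\le\delta/3+\sqrt{8T}\,\delta\le4\sqrt T\,\delta.
\]

\paragraph{Step 3: linearizing the product.} We have $u-u^2\le\ln(1+u)\le u$ for $|u|\le1/2$, and
$a\ge1+\ln a$ for $a>0$. Hence on $G$,
\[
\prod_{t=1}^T\frac{g_t}{g_0}\ \ge\ 1+\sum_{t=1}^T\big(\ln g_t-\ln g_0\big)
\ \ge\ 1+\sum_{t=1}^T\big(\xi_t-\xi_t^2-\xi_0\big).
\]
Using Step 2 and $\alpha=D/T$, we conclude that
\[
\bE_\nu\Big[\mathbf 1_G\prod_{t=1}^T\frac{g_t}{g_0}\Big]
\ \ge\ 1-8T\delta-T\big(8\sqrt T\,\delta+\delta\big)
\ \ge\ 1-17\,T^{3/2}\delta
\ =\ 1-\frac{153\,\Lambda^2D^2}{\sqrt T}.
\]
Neither $\Lambda$ nor $D$ depends on $T$ or $N$. So the right-hand side is at least $0.99$ for large
$T$, and the lemma follows from~\eqref{eq:factor}.
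\end{proof}

\section{Moment Bounds from Spreadness}\label{sec:moments}

To prove Lemma~\ref{lem:moment} we expand the product of the weights around $1$. By
Lemma~\ref{lem:leaf}, a term survives only if each of its edges is attached to the rest at two
places. We first show that this is rare for uniform edges, and then pass to spread edges by a union
bound.

\subsection{Counting Closed Sequences}

\begin{definition}
Let $B$ be a set of variables. A sequence of edges is \emph{$B$-closed} if every entry has at least
two variables each of which lies in $B$ or occurs in another entry.
\end{definition}

\begin{lemma}\label{lem:count}
Suppose that $\alpha\le1$ and $|B|\le\sqrt{\alpha N}$. Let $P_d$ be the probability that $d$
independent uniform edges form a $B$-closed sequence. Then
\[
P_1\le\frac{k^2\alpha}N,\qquad\text{and}\qquad
P_d\le\Big(\frac{3^k\,kd}N\Big)^d\quad\text{for }1\le d\le N/k.
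\]
\end{lemma}

\begin{proof}
Condition on the types of the edges. Their $kd$ variable slots are then independent, and each is
uniform in a cloud of size $N$. A single edge is $B$-closed only if two of its slots land in $B$, so
$P_1\le k^2(|B|/N)^2\le k^2\alpha/N$.

For general $d$, reveal the slots one at a time. Call a slot a \emph{hit} if its variable is in $B$,
a \emph{repeat} if its variable is outside $B$ and occurred in an earlier slot, and \emph{fresh}
otherwise. Put $\rho:=\sqrt{kd/N}\le1$. Given the past, a slot is a hit with probability at most
$|B|/N\le\rho$, and a repeat with probability at most $kd/N=\rho^2$.

Suppose that there are $a$ hits and $b$ repeats. A variable outside $B$ that fills $u\ge2$ slots
causes $u-1\ge u/2$ repeats. So at most $a+2b$ slots hold a variable that lies in $B$ or occurs
elsewhere, and a $B$-closed sequence has $a+2b\ge2d$. There are $3^{kd}$ ways to mark the slots as
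hits, repeats and fresh. Each marking with $a+2b\ge2d$ occurs with probability at most
$\rho^{a+2b}\le\rho^{2d}=(kd/N)^d$.
\end{proof}

\subsection{Proof of the Moment Lemma}

\momentlemma*

\begin{proof}
Writing $K_e=1+(K_e-1)$, we have
\[
\bE_{x\sim\pi}\Big[h\cdot\bE_y\prod_{j\in J}K_{y_j}\Big]
=\sum_{H\subseteq J}\bE_y\,\bE_{x\sim\pi}\Big[h\prod_{j\in H}(K_{y_j}-1)\Big].
\]
The term $H=\emptyset$ equals $1$. Fix $H$ of size $d\ge1$, and fix $y$.

If $y_H$ is not $B$-closed, then for some $j\in H$ the function
$h\prod_{j'\in H\setminus\{j\}}(K_{y_{j'}}-1)$ depends on at most one variable of $y_j$. In this case
the expectation over $x$ vanishes by Lemma~\ref{lem:leaf}. In any case its absolute value is at most
$L^d$, because $|K_e-1|\le L$ and $h$ is nonnegative with mean $1$. Since $y$ is spread, $y_H$ is
$B$-closed with probability at most $2^dP_d$. So the term indexed by $H$ has absolute value at most
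$(2L)^dP_d$.

The assumption $\Lambda\alpha\le1/2$ gives $\alpha\le1$ and $|J|\le2\alpha N\le N/k$, so
Lemma~\ref{lem:count} applies to every $d\le|J|$. Using
$\binom{|J|}d\le(3|J|/d)^d\le(6\alpha N/d)^d$, we bound the total contribution of the nonempty sets
$H$ by
\[
2\alpha N\cdot2L\cdot\frac{k^2\alpha}N
+\sum_{d\ge2}\Big(\frac{6\alpha N}d\cdot2L\cdot\frac{3^k\,kd}N\Big)^d
=4Lk^2\alpha^2+\sum_{d\ge2}(\Lambda\alpha)^d\le3\Lambda^2\alpha^2.\qedhere
\]
\end{proof}

\appendix

\section{The Decomposition Lemma}\label{app:dec}

The argument below is the greedy density-restoring partition of~\cite{GLMWZ16,GPW17}. We stop it once
the remainder is small, much as in the spread approximation method~\cite{KZ24}.

\declemma*

\begin{proof}
Start with $A'=A$, and repeat the following while $|A'|>2^{-w}|\calE|^\ell$. Choose a maximal set
$I\subseteq[\ell]$ for which some $z\in\calE^I$ satisfies
\[
\bP_{y\in A'}[y_I=z]\ge(2/|\calE|)^{|I|}.
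\]
Such a set exists because $I=\emptyset$ qualifies. Remove the nonempty piece
$A'':=\{y\in A':y_I=z\}$ from $A'$. We check that this piece is $w$-structured. If a nonempty
$H\subseteq[\ell]\setminus I$ and some $z'\in\calE^H$ had
$\bP_{y\in A''}[y_H=z']>(2/|\calE|)^{|H|}$, then $I\cup H$ would qualify, contradicting maximality.
So $y_{[\ell]\setminus I}$ is spread for uniform $y\in A''$. Moreover,
\[
2^{-w}|\calE|^\ell\cdot(2/|\calE|)^{|I|}\ <\ |A''|\ \le\ |\calE|^{\ell-|I|},
\]
which gives $|I|<w$. When the process stops, $A'$ is the required remainder.
\end{proof}

\end{document}
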